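\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Relation gaps and the relative D2 problem for finite groups}
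\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the relative form of Wall's D2 problem has a negative answer for finite fundamental groups. For every prime $p \equiv 1$ mod $3$, we attach four cells to a finite $2$-complex $K$ with fundamental group $C_p \rtimes C_3$ and obtain a complex $X$ with fundamental group $C_{p^2} \rtimes C_3$ such that $(X,K)$ has cohomological dimension two, but $X$ is not homotopy equivalent rel $K$ to a finite $2$-complex. The same pairs of groups have a relative relation gap. They also show that the equivariant D2 problem fails for actions of finite groups on simply connected complexes which are free away from one finite orbit. The obstruction is an exact count of extensions of unitary representations to groups of odd order. The absolute D2 problem for finite groups is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

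A \textit{D2 pair} $(X,K)$ consists of a finite connected CW-complex $X$ of dimension at most $3$ and a connected subcomplex $K$ of dimension at most $2$ such that $H^3(X,K;M)=0$ for every $\Z[\pi_1(X)]$-module $M$. The \textit{relative D2 problem} asks whether $X$ must then be homotopy equivalent rel $K$ to a finite $2$-complex containing $K$. When $K$ is a point, this is the D2 problem of Wall \cite{Wa65}, \cite[Problem D3]{Wa79}. It governs the passage from algebra to topology in dimension two. For example, the complexes which Hofmann--Nicholson \cite{HN25} build from Swan modules can be constructed in all dimensions $n \ge 3$, whereas their construction for $n=2$ depends on the D2 problem.

Counterexamples to the D2 problem were recently given by OpenAI \cite{Op26}, by Bartholdi--Bridson--Mikhailov--Nicholson \cite{BBMN26} and by Ivanov \cite{Iv26}. They all have infinite fundamental group. Much of the earlier work on the problem concerns finite groups (see \cite{Jo03}), and the obstruction of \cite{Op26} cannot reach these. It requires a non-trivial character $\rho$ with $H_2(X;\C_\rho)=0$, whereas $\dim H_2(X;\C_\rho) = \chi(X) \ge 1$ when $\pi_1(X)$ is finite. Our main result is that the relative problem does fail for finite groups.

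\begin{thmx} \label{thmx:D2}
There exist D2 pairs $(X,K)$ with $\pi_1(K)$ and $\pi_1(X)$ finite such that $X$ is not homotopy equivalent rel $K$ to a finite $2$-complex. Furthermore, we can arrange that $X = K \cup e^1 \cup e^2 \cup e^2 \cup e^3$ and that $X \vee S^2$ is homotopy equivalent rel $K$ to a finite $2$-complex.
\end{thmx}

To describe the examples, let $p \equiv 1 \bmod 3$ be a prime, let $r$ be a positive integer which has order $3$ in $(\Z/p^2)^\times$, and put
\begin{equation} \label{eq:groups}
G_p = \langle c,t \mid c^{p^2}=t^3=1,\ tct^{-1}=c^r \rangle, \qquad H_p = \langle c^p,t \rangle \le G_p.
\end{equation}
Then $K$ can be any finite $2$-complex with fundamental group $H_p$, and $X$ has fundamental group $G_p$. For $p=7$ these groups have orders $21$ and $147$.

The group theory behind Theorem~\ref{thmx:D2} is as follows. Let $H$ be a subgroup of a group $G$ and let $F_n$ be the free group of rank $n$. A \textit{presentation of $G$ relative to $H$} is an epimorphism $H * F_n \to G$ extending the inclusion of $H$, together with normal generators $w_1,\dotsc,w_k$ of its kernel $R$. We call it \textit{balanced} if $k=n$. The \textit{relative relation module} is the $\Z G$-module $R^{\ab}$, and there is a \textit{relation gap} if $R^{\ab}$ can be generated by fewer elements than are needed to normally generate $R$. For $H=1$, the question of whether gaps occur goes back to Gruenberg \cite{Gr76} and was answered in \cite{BBMN26} using infinite groups.

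\begin{thmx} \label{thmx:gap}
Let $p \equiv 1 \bmod 3$ be prime and let $R$ be the kernel of the epimorphism $H_p * \langle x \rangle \to G_p$, $x \mapsto c$. Then $R^{\ab}$ is a cyclic $\Z G_p$-module, but the least number of normal generators of $R$ is two. In fact, $G_p$ has no balanced presentation relative to $H_p$ on any number of generators.
\end{thmx}

We record two consequences. On passing to universal covers, the D2 problem for finite groups becomes a question about free actions of finite groups on simply connected complexes. The first consequence is that this question has a negative answer once a single non-free orbit of vertices is permitted.

\begin{corollary} \label{cor:equivariant}
Let $p \equiv 1 \bmod 3$ be prime. There is a finite simply connected $3$-dimensional $G_p$-CW-complex $\overline{X}$, on which $G_p$ acts freely away from one orbit of $p$ vertices, such that $\partial_3 : C_3(\overline{X}) \to C_2(\overline{X})$ is a split injection of $\Z G_p$-modules but $\overline{X}$ is not $G_p$-homotopy equivalent to a finite $2$-dimensional $G_p$-CW-complex.
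\end{corollary}

The second concerns handle decompositions.

\begin{corollary} \label{cor:handles}
For each $m \ge 7$, there is a compact smooth $m$-dimensional cobordism $(W;M,M')$, with $W$ and $M$ connected and with finite fundamental groups, such that $H^i(W,M)$ vanishes for $i \ge 3$ with all local coefficients, but every handle decomposition of $W$ on $M$ has a handle of index at least $3$. The same holds for every cobordism homotopy equivalent to $W$ rel $M$.
\end{corollary}

The two halves of Theorem~\ref{thmx:gap} are proved by different means. Cyclicity of $R^{\ab}$ is easy to see one prime at a time. As with the freeness of a Swan module, it is then a matter of patching the local generators, and we do this using a congruence between reduced norms together with strong approximation. The lower bound on the number of relators comes from our third main result.

\begin{thmx} \label{thmx:count}
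Let $G$ be a finite group of odd order which has a balanced presentation relative to a subgroup $H$, and let $a = [G : H[G,G]]$. Then every irreducible representation $\rho : H \to \UU(N)$ extends to a homomorphism $G \to \UU(N)$ in exactly $a^N$ ways.
\end{thmx}

For the pair $(G_p,H_p)$ we have $a=1$, but an irreducible representation of $H_p$ of degree $3$ has at least $p$ extensions.

The idea of computing the degree of a word map is due to Gerstenhaber--Rothaus \cite{GR62}, who used it to show that an extension exists. Rothaus \cite{Ro77} went on to study the signs of the local degrees, and showed that certain Whitehead torsions over finite groups are not realised by $2$-dimensional pairs (see also Cohen \cite{Co77}). The inclusions in that setting are homotopy equivalences, so this obstructs the simple homotopy type of a pair and not its homotopy type. Our observation is that, for groups of odd order, all the local degrees have the same sign whatever the relators are. The resulting obstruction depends only on the pair of groups.

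The closest earlier result to Corollary~\ref{cor:equivariant} that we know of is the theorem of Sadofschi Costa \cite{Sa20}, also proved by a degree argument, that $A_5$ has a fixed point whenever it acts on a finite contractible $2$-complex. Since $A_5$ acts without fixed points on a finite acyclic $2$-complex, this can be read as an equivariant D2 counterexample whose singular set is a graph. Representations in $\mathrm{SU}(2)$ were recently used to disprove the relative Andrews--Curtis conjecture \cite{RAC26}.

We emphasise that these results fall short of the absolute D2 problem for finite groups. Theorem~\ref{thmx:D2} makes no claim about the homotopy type of $X$ once $K$ is forgotten. Theorem~\ref{thmx:count} gives no information when $H$ is cyclic, since its conclusion then involves only characters of degree one.

\begin{question}
Is there a relative relation gap with $G$ finite and $H$ cyclic or trivial? For $G$ finite, can the gap be larger than one?
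\end{question}

\subsection*{Organisation of the paper}
Section~\ref{s:modules} treats relative relation modules and shows that the module in Theorem~\ref{thmx:gap} is cyclic. In Section~\ref{s:count}, we prove Theorem~\ref{thmx:count} and complete the proof of Theorem~\ref{thmx:gap}. In Section~\ref{s:CW}, we construct the D2 pairs and prove Theorem~\ref{thmx:D2} and the two corollaries.

\section{Relative relation modules over metacyclic groups} \label{s:modules}

In this section we prove the algebraic half of Theorem~\ref{thmx:gap}. We identify $R^{\ab}$ with a left ideal in Section~\ref{ss:prelim}, find a generator at $p$ in Section~\ref{ss:local}, adjust it in Section~\ref{ss:norms}, and obtain a global generator in Section~\ref{ss:global}.

\subsection*{Conventions}
Modules are left modules. Throughout this section $G=G_p$ and $H=H_p$ are as in \eqref{eq:groups}, and $h$ denotes the element $c^p$ of $H$. We write $\Z_p$ for the $p$-adic integers, and $M_p = \Z_p \otimes M$ for a ring or module $M$. For $k \ge 1$ we put $\Sigma_k(y) = 1+y+\dotsb+y^{k-1}$, so that $\Sigma_{kl}(y) = \Sigma_k(y^l)\Sigma_l(y)$.

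\subsection{Preliminaries on relative relation modules} \label{ss:prelim}

Let $R$ be the kernel of $H * \langle x \rangle \to G$, $x \mapsto c$. It is normally generated by
\begin{equation} \label{eq:relators}
w_1 = x^ph^{-1}, \qquad w_2 = txt^{-1}x^{-r}.
\end{equation}
Indeed, the quotient by these two elements is generated by $x$ and $t$, which satisfy the defining relations of $G$.

Let $\partial : H * \langle x \rangle \to \Z G$ be the Fox derivative with respect to $x$. It is determined by $\partial(uv) = \partial u + u\,\partial v$, $\partial x = 1$ and $\partial(H)=0$. Put
\[ \nu = \partial w_1 = \Sigma_p(c), \qquad \theta = \partial w_2 = t - \Sigma_r(c), \qquad J = \Z G \cdot \nu + \Z G \cdot \theta. \]
The following is the standard Magnus embedding in the relative setting.

\begin{lemma} \label{lemma:magnus}
The map $\partial$ induces an isomorphism of $\Z G$-modules $R^{\ab} \cong J$.
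\end{lemma}

\begin{proof}
View $H * \langle x \rangle$ as an HNN extension of $H$ over the trivial group and let $T$ be its Bass--Serre tree \cite{Se80}. Since $R$ meets each conjugate of $H$ trivially, it acts freely on $T$. The graph $R \backslash T$ has vertex set $G/H$ and edge set $G$. Hence $R^{\ab} = H_1(R \backslash T)$ embeds in $C_1(R \backslash T) = \Z G$, and the embedding sends the class of $w \in R$ to $\partial w$. Its image is generated by $\partial w_1$ and $\partial w_2$.
\end{proof}

Our goal is therefore the following.

\begin{prop} \label{prop:principal}
There exists $\lambda \in \Z G$ such that $J = \Z G \cdot \lambda$.
\end{prop}

\subsection{A generator at $p$} \label{ss:local}

Define
\[ \mu = \theta - c^r\nu = t - \Sigma_{r+p}(c), \]
and note that $J = \Z G \cdot \nu + \Z G \cdot \mu$.

\begin{lemma} \label{lemma:local}
We have $J_p = \Z_p G \cdot \mu$.
\end{lemma}

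\begin{proof}
Since $\langle c \rangle$ is a normal Sylow $p$-subgroup, the Jacobson radical $\mathfrak{r}$ of $\Z_p G$ is generated by $p$ and $c-1$. By Nakayama's lemma, it is enough to show that $\mu$ generates the $\F_p[\langle t \rangle]$-module $V = J_p/\mathfrak{r}J_p$. We denote images in $V$ by a bar. For every $k \ge 1$, we have
\begin{equation} \label{eq:shift}
t\,\Sigma_k(c) = \Sigma_k(c^r)\,t = \Sigma_k(c^r)\,\theta + \Sigma_{kr}(c).
\end{equation}
Taking $k=p$ gives $t\nu = \Sigma_p(c^r)\theta + \Sigma_r(c^p)\nu$, and so $t\bar\nu = r\bar\nu$. Applying \eqref{eq:shift} for $k=1$, $r$ and $r^2$ in turn gives
\[ 1 = t^3 = \bigl(t^2 + t\,\Sigma_r(c^r) + \Sigma_{r^2}(c^r)\bigr)\theta + \Sigma_{r^3}(c). \]
Now $\Sigma_{r^3}(c)-1 = c\,\Sigma_{(r^3-1)/p}(c^p)\,\nu$, and this lies in $\mathfrak{r}J_p$ because $p$ divides $(r^3-1)/p$. Thus $(t^2+rt+r^2)\bar\theta=0$. As $\bar\mu = \bar\theta-\bar\nu$, we obtain $(t^2+rt+r^2)\bar\mu = -3r^2\bar\nu$. The submodule generated by $\bar\mu$ therefore contains $\bar\nu$, and so it is $V$.
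\end{proof}

\subsection{A congruence between norms} \label{ss:norms}

For $i=0,1,2$, let $\Lambda_i = \Z G/(\Phi_{p^i}(c))$, where $\Phi_{p^i}$ is the cyclotomic polynomial, and let $A_i = \Q \otimes \Lambda_i$. Then
\[ \Q G = A_0 \times A_1 \times A_2, \qquad \Z[1/p]G = \Lambda_0[1/p] \times \Lambda_1[1/p] \times \Lambda_2[1/p]. \]
The three corresponding central idempotents lie in $p^{-2}\Z G$. We write $y=(y_0,y_1,y_2)$ for the components of an element of $\Q G$ or $\Q_p G$.

The ring $\Lambda_0$ is the group ring of $\langle t \rangle \cong C_3$. For $y \in A_{0,p}$, let $n(y) \in \Q_p$ be the determinant of multiplication by $y$. For $i=1,2$, the algebra $A_i$ is the skew group ring of $C_3$ over $L_i = \Q(\zeta_{p^i})$, where $t$ acts by $\sigma : \zeta_{p^i} \mapsto \zeta_{p^i}^r$. If $K_i$ is the fixed field of $\sigma$, then the action on $L_i$ identifies $A_i$ with $\operatorname{End}_{K_i}(L_i) \cong M_3(K_i)$, and the reduced norm $\Nrd$ with the determinant. Since $p$ is totally ramified in $L_i$, the ring $K_{i,p}$ is a local field with residue field $\F_p$. For $b \in L_{i,p}$ and $y \in \Z_p[\langle t \rangle]$, we have
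\begin{equation} \label{eq:nrd}
\Nrd(b) = N_{L_i/K_i}(b), \qquad \Nrd(t-b) = 1 - N_{L_i/K_i}(b), \qquad \Nrd(y) = n(y).
\end{equation}
To see this, extend scalars to $L_i$. Then $b$ becomes the diagonal matrix of its three conjugates, and $t$ becomes the permutation matrix of a $3$-cycle.

The image of $J$ in $\Lambda_0$ is the ideal $(p,t-r)$, which has index $p$.

\begin{lemma} \label{lemma:f}
The ideal $(p,t-r)$ of $\Lambda_0$ has a generator $f$ with $n(f)=p$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. Since $r^2+r+1 \equiv 0 \bmod p$, the ideal $(p,\omega-r)$ of the principal ideal domain $\Z[\omega]$ has norm $p$. Choose a generator $b$. After changing its sign if necessary, we have $b \equiv 1 \bmod (1-\omega)$. As $\Lambda_0$ is the pullback of $\Z$ and $\Z[\omega]$ over $\F_3$, there is $f \in \Lambda_0$ with $f(1)=1$ and $f(\omega)=b$. Then $f \in (p,t-r)$ and $n(f) = |b|^2=p$, so $f$ generates this ideal.
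\end{proof}

Let $\zeta=\zeta_{p^2}$ and $\pi = 1-\zeta$, and put $\beta = \pi^{(p-1)/3} \in \Lambda_2$. We will use $f$ and $\beta$ as generators away from $p$. The next lemma says that they are compatible with $\mu$.

\begin{lemma} \label{lemma:congruence}
There is a unit $v \in (\Z_p G)^\times$ such that $(v\mu)_0 = f$ and $\Nrd((v\mu)_2) = \Nrd(\beta)$.
\end{lemma}

\begin{proof}
We have $\mu_0 = t-(r+p)$. Since $r^3 \equiv 1 \bmod p^2$, it follows that
\[ n(\mu_0) = 1-(r+p)^3 \equiv -3r^2p \mod p^2. \]
In particular, $\mu_0$ is not a zero divisor. By Lemmas~\ref{lemma:local} and~\ref{lemma:f}, the elements $\mu_0$ and $f$ generate the same ideal of $\Z_p[\langle t \rangle]$. Hence $f = u\mu_0$ for a unit $u \in \Z_p[\langle t \rangle]^\times$, and
\begin{equation} \label{eq:first}
n(u) = \frac{p}{n(\mu_0)} \equiv -\frac{1}{3r^2} \equiv -\frac{r}{3} \mod p.
\end{equation}

We now make the corresponding computation in $A_2$. We have
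\[ \Sigma_{r+p}(\zeta) = \frac{1-\zeta^{r+p}}{1-\zeta} = (1+\delta)\,\frac{\sigma(\pi)}{\pi}, \qquad \text{where } \delta = \zeta^r\,\frac{1-\zeta^p}{1-\zeta^r}. \]
In $\Z_p[\zeta]$ we have $1-\zeta^p \equiv \pi^p \bmod \pi^{p+1}$ and $\sigma(\pi) = 1-\zeta^r \equiv r\pi \bmod \pi^2$. Hence $\delta \equiv r^{-1}\pi^{p-1} \bmod \pi^p$. Since $r^{p-1} \equiv 1 \bmod p$, the same congruence holds for $\sigma(\delta)$ and $\sigma^2(\delta)$. By \eqref{eq:nrd}, we get
\[ \Nrd(\mu_2) = 1-N_{L_2/K_2}(1+\delta) \equiv -3r^{-1}\pi^{p-1} \mod \pi^p. \]
On the other hand, $N_{L_2/K_2}(\pi) \equiv r^3\pi^3 \equiv \pi^3 \bmod \pi^4$, and so $\Nrd(\beta) \equiv \pi^{p-1} \bmod \pi^p$. Thus $\Nrd(\beta)/\Nrd(\mu_2)$ is a unit of $K_{2,p}$, and
\begin{equation} \label{eq:second}
\frac{\Nrd(\beta)}{\Nrd(\mu_2)} \equiv -\frac{r}{3} \mod \pi.
\end{equation}

The right-hand sides of \eqref{eq:first} and \eqref{eq:second} agree. Since $p \ne 3$, Hensel's lemma gives $y \in K_{2,p}$ with $y \equiv 1 \bmod \pi$ and $y^3\, n(u) \Nrd(\mu_2) = \Nrd(\beta)$. Lift $y \in 1+\pi\Z_p[\zeta]$ to an element $\wt y \in 1+(c-1)\Z_p[\langle c \rangle]$, and put $v = \wt y u \in (\Z_p G)^\times$. Then $v_0=u$ and $\Nrd(v_2)=y^3n(u)$, as required.
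\end{proof}

\subsection{Proof of Proposition~\ref{prop:principal}} \label{ss:global}

We use the following case of the strong approximation theorem \cite{Kn66}: if $E$ is a number field and $\Lambda$ is an $\mathcal{O}_E$-order in $M_3(E)$, then the group of elements of $\Lambda[1/p]^\times$ with determinant $1$ is dense in $\SL_3(E \otimes \Q_p)$.

Let $v$ be as in Lemma~\ref{lemma:congruence}. We claim that there are elements $g_i \in A_{i,p}$ of reduced norm $1$, for $i=1,2$, such that
\[ v\mu = (f,\ g_1\mu_1,\ g_2\beta). \]
For $i=2$, this is immediate from the lemma. For $i=1$, we have $\mu_1 = t-(1-\zeta_p^r)/(1-\zeta_p)$, so $\Nrd(\mu_1)=0$ by \eqref{eq:nrd}. The image of the matrix $\mu_1 \in M_3(K_{1,p})$ is therefore a proper subspace. Choose a matrix $d$ which is the identity on this subspace and has determinant $\Nrd(v_1)^{-1}$. Then $d\mu_1=\mu_1$, and we can take $g_1=v_1d$.

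By strong approximation, there are $\gamma_i \in \Lambda_i[1/p]^\times$ with $\gamma_ig_i^{-1} \in 1+p^3\Lambda_{i,p}$ for $i=1,2$. Define
\[ \lambda = (f,\ \gamma_1\mu_1,\ \gamma_2\beta) \in \Q G. \]
The element $v' = (1,\gamma_1g_1^{-1},\gamma_2g_2^{-1})$ lies in $1+p\Z_p G$, so it is a unit of $\Z_p G$. Since $\lambda = v'v\mu$, Lemma~\ref{lemma:local} gives $\Z_p G \cdot \lambda = J_p$.

Next, $\nu = (p,\,0,\,(1-\zeta^p)/(1-\zeta))$, and its first and last components become units after inverting $p$. Hence
\[ J[1/p] = \Lambda_0[1/p] \times \Lambda_1[1/p]\,\mu_1 \times \Lambda_2[1/p]. \]
The elements $f$, $\gamma_1$ and $\gamma_2\beta$ are also units after inverting $p$, and so $\Z[1/p]G \cdot \lambda = J[1/p]$. The finitely generated subgroups $\Z G \cdot \lambda$ and $J$ of $\Q G$ thus agree at every prime, and so they are equal. \qed

\begin{remark}
For $p=7$ and $r=30$, one can take $\lambda = t-1-c$, which is the derivative of the relator $txt^{-1}h^{-4}x^{-2}$. It generates $J_7$ by the proof of Lemma~\ref{lemma:local}, and it has $n(\lambda_0)=-7$ and $\lambda_1=\mu_1$. Finally $\Nrd(\lambda_2) = -1-\eta$, where $\eta$ is the sum of $\zeta^{\pm 1}$, $\zeta^{\pm 18}$ and $\zeta^{\pm 30}$. The minimal polynomial of $\eta$ is $T^7-21T^5-21T^4+91T^3+112T^2-84T-97$, which takes the value $7$ at $T=-1$. Hence $\lambda_2$ is a unit away from $7$. We will not use this.
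\end{remark}

\section{Counting extensions of unitary representations} \label{s:count}

We recall the degree of a word map in Section~\ref{ss:word}, and compute its local degrees in Section~\ref{ss:signs}. Theorems~\ref{thmx:count} and~\ref{thmx:gap} follow in Section~\ref{ss:proofBC}.

\subsection{Preliminaries on word maps} \label{ss:word}

Let $G$ be any finite group, let $H \le G$, and suppose that $G$ has a balanced presentation relative to $H$ with generators $x_1,\dotsc,x_n$ and relators $w_1,\dotsc,w_n$. Let $B$ be the $n \times n$ matrix whose $(i,j)$ entry is the exponent sum of $x_j$ in $w_i$. It is a presentation matrix for the finite abelian group $G/H[G,G]$, and so $\lvert \det B \rvert = [G:H[G,G]]$.

Fix a homomorphism $\rho : H \to \UU(N)$. Substituting $\rho(h)$ for each $h \in H$, and unitary matrices for the $x_j$, defines a smooth map
\[ W = (w_1,\dotsc,w_n) : \UU(N)^n \to \UU(N)^n. \]
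The points of $W^{-1}(1,\dotsc,1)$ correspond bijectively to the homomorphisms $G \to \UU(N)$ which extend $\rho$.

\begin{thm}[Gerstenhaber--Rothaus \cite{GR62}] \label{thm:GR}
The map $W$ has degree $(\det B)^N$.
\end{thm}

\subsection{Local degrees} \label{ss:signs}

Let $\wt\rho : G \to \UU(N)$ extend $\rho$, and let $G$ act on the Lie algebra $\mathfrak{u}(N)$ by conjugation through $\wt\rho$. Identify each tangent space of $\UU(N)$ with $\mathfrak{u}(N)$ by right translation, which respects orientations. By the product rule, the derivative of $W$ at the point corresponding to $\wt\rho$ is
\begin{equation} \label{eq:derivative}
D : \mathfrak{u}(N)^n \to \mathfrak{u}(N)^n, \qquad (\xi_j)_j \mapsto \Bigl( \sum_{j} \frac{\partial w_i}{\partial x_j} \cdot \xi_j \Bigr)_i,
\end{equation}
where the Fox derivatives $\partial w_i/\partial x_j$ are evaluated in $\Z G$.

\begin{lemma} \label{lemma:regular}
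If $\rho$ is irreducible, then $D$ is invertible.
\end{lemma}

\begin{proof}
Let $(\xi_j)_j \in \ker D$, and let $d : H * F_n \to \mathfrak{u}(N)$ be the crossed homomorphism which vanishes on $H$ and sends $x_j$ to $\xi_j$. By \eqref{eq:derivative}, it vanishes on each $w_i$, and so it descends to $G$. Since $G$ is finite, $H^1(G;\mathfrak{u}(N))=0$. Thus there is $\xi \in \mathfrak{u}(N)$ with $d(g) = g\cdot\xi-\xi$ for all $g \in G$. As $d$ vanishes on $H$, the matrix $\xi$ commutes with $\rho(H)$, and so it is scalar by Schur's lemma. Hence $d=0$.
\end{proof}

\begin{lemma} \label{lemma:sign}
If $\rho$ is irreducible and $G$ has odd order, then $\det D$ has the same sign as $\det B$.
\end{lemma}

\begin{proof}
There is a decomposition of $\R G$-modules $\mathfrak{u}(N) = \R \oplus \mathfrak{su}(N)$, and $D$ respects it because its entries lie in $\Z G$. On $\R^n$, the map $D$ is given by $B$.

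By Schur's lemma, $\mathfrak{su}(N)$ has no non-zero $G$-fixed vectors. By a theorem of Burnside, no non-trivial irreducible character of a group of odd order is real-valued. Hence every non-trivial irreducible $\R G$-module has a $G$-invariant complex structure, and so does $\mathfrak{su}(N)$. The restriction of $D$ to $\mathfrak{su}(N)^n$ is complex linear for this structure, and it is invertible by Lemma~\ref{lemma:regular}. Its real determinant is therefore positive.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmx:count} and~\ref{thmx:gap}} \label{ss:proofBC}

\begin{proof}[Proof of Theorem~\ref{thmx:count}]
By Lemma~\ref{lemma:regular}, the point $(1,\dotsc,1)$ is a regular value of $W$. By Lemma~\ref{lemma:sign}, all its preimages have the same local degree. The number of preimages is therefore $\lvert \deg W \rvert$, which equals $\lvert \det B \rvert^N = a^N$ by Theorem~\ref{thm:GR}.
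\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:gap}]
The module $R^{\ab}$ is cyclic by Lemma~\ref{lemma:magnus} and Proposition~\ref{prop:principal}, and $R$ is normally generated by the two elements in \eqref{eq:relators}. It remains to show that $G_p$ has no balanced presentation relative to $H_p$.

Since $r-1$ is prime to $p$, we have $c \in [G_p,G_p]$ and so $[G_p : H_p[G_p,G_p]]=1$. Fix a primitive $p$th root of unity $\zeta_p \in \C$. For each of the $p$ complex numbers $z$ with $z^p=\zeta_p$, there is a representation
\[ \rho_z : G_p \to \UU(3), \qquad c \mapsto \diag(z,z^r,z^{r^2}), \qquad t \mapsto \begin{pmatrix} 0&1&0 \\ 0&0&1 \\ 1&0&0 \end{pmatrix}. \]
These homomorphisms are distinct, and they all have the same restriction $\rho$ to $H_p$. This restriction is irreducible, because $\rho(c^p)$ has three distinct eigenvalues and $\rho(t)$ permutes its eigenlines transitively. If there were a balanced presentation, then Theorem~\ref{thmx:count} would imply that $\rho$ has exactly one extension. This is a contradiction.
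\end{proof}

\section{Constructing D2 pairs from relation gaps} \label{s:CW}

After some preliminaries in Section~\ref{ss:CW-prelim}, we prove Theorem~\ref{thmx:D2} in Section~\ref{ss:proofA} and the corollaries in Section~\ref{ss:corollaries}. The construction is a relative version of one due to Dyer (see \cite[Theorem 3.5]{Ha00}), which is also used in \cite{BBMN26}.

\subsection*{Conventions}
We again write $G=G_p$ and $H=H_p$. Given a pair $(X,K)$, we denote by $\wh K$ the preimage of $K$ in the universal cover $\wt X$.

\subsection{Preliminaries on CW-pairs} \label{ss:CW-prelim}

Suppose that $\dim X \le 3$ and that $\partial_3 : C_3(\wt X,\wh K) \to C_2(\wt X,\wh K)$ is split injective. Then every cellular $3$-cochain is a coboundary, and so $H^3(X,K;M)=0$ for all $M$. This is how we will recognise D2 pairs. In the other direction, we will use the following.

\begin{lemma} \label{lemma:euler}
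Let $(Z,K)$ be a pair of finite connected CW-complexes such that every cell of $Z$ outside $K$ has dimension at most $2$. If $\pi_1(K) \to \pi_1(Z)$ can be identified with the inclusion $H \to G$, then $\chi(Z) \ne \chi(K)$.
\end{lemma}

\begin{proof}
By collapsing edges, we may assume that every vertex of $Z$ lies in $K$. If there remain $n$ edges and $k$ two-cells outside $K$, then van Kampen's theorem gives a presentation of $G$ relative to $H$ with $n$ generators and $k$ relators. We have $\chi(Z)-\chi(K)=k-n$, and this is non-zero by Theorem~\ref{thmx:gap}.
\end{proof}

We also need two standard facts about $\Z G$. The first is Bass' stable range theorem \cite{Ba64}: if $a_1,a_2,y$ generate $\Z G$ as a left ideal, then so do $a_1+s_1y$ and $a_2+s_2y$ for some $s_1,s_2 \in \Z G$. The second is that finitely generated stably free $\Z G$-modules are free. This follows from the Jacobinski cancellation theorem, since groups of odd order satisfy the Eichler condition \cite[\S 51]{CR87}.

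\subsection{Proof of Theorem~\ref{thmx:D2}} \label{ss:proofA}

Let $K$ be a finite connected $2$-complex with fundamental group $H$. Form $Y$ from $K \vee S^1$ by attaching two $2$-cells along the words in \eqref{eq:relators}. Then $\pi_1(Y)=G$, and $C_*(\wt Y,\wh K)$ is the complex
\[ \partial_2 : \Z G^2 \to \Z G, \qquad e_1 \mapsto \nu, \quad e_2 \mapsto \theta \]
in degrees $2$ and $1$. Its image is $J = \Z G \cdot \lambda$, with $\lambda$ as in Proposition~\ref{prop:principal}.

Write $\nu=a_1\lambda$, $\theta=a_2\lambda$ and $\lambda = b_1\nu+b_2\theta$. Then $y=1-b_1a_1-b_2a_2$ satisfies $y\lambda=0$, and $a_1,a_2,y$ generate $\Z G$ as a left ideal. After replacing $a_i$ by $a_i+s_iy$, we may assume that the map
\[ \varphi : \Z G^2 \to \Z G, \qquad e_i \mapsto a_i \]
is surjective. We still have $\partial_2(e) = \varphi(e)\lambda$ for all $e \in \Z G^2$. The kernel of $\varphi$ is a stably free direct summand of rank one, and so it is free on one generator $z$. We have $\partial_2z=0$, and there is a homomorphism $\psi : \Z G^2 \to \Z G$ with $\psi(z)=1$.

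Since $H \to G$ is injective, the components of $\wh K$ are simply connected. Hence the map $j : \pi_2(Y) = H_2(\wt Y) \to H_2(\wt Y,\wh K) = \ker\partial_2$ is surjective. Choose $\alpha \in \pi_2(Y)$ with $j(\alpha)=z$, and define
\[ X = Y \cup_\alpha e^3. \]
The map $\partial_3$ in $C_*(\wt X,\wh K)$ sends the generator to $z$, so it is split by $\psi$. Thus $(X,K)$ is a D2 pair with $\pi_1(X)=G$ and $\chi(X)=\chi(K)$. A finite $2$-complex homotopy equivalent to $X$ rel $K$ would contradict Lemma~\ref{lemma:euler}.

It remains to show that $X \vee S^2 \simeq Y$ rel $K$. Modify the identity map of $Y$ on the two $2$-cells outside $K$ by the cochain $e \mapsto -\psi(e)\alpha$ with values in $\pi_2(Y)$. This gives a map $g : Y \to Y$ which is the identity on $K \vee S^1$ and which acts on $\pi_2(Y)$ by $\xi \mapsto \xi-\psi(j(\xi))\alpha$. In other words, $g_*$ is the projection onto the first summand of
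\[ \pi_2(Y) = \ker(\psi \circ j) \oplus \Z G \cdot \alpha, \]
and the second summand is free on $\alpha$. Since $g_*(\alpha)=0$, the map $g$ extends over $X$. As $H_2(\wt X) = \pi_2(Y)/\Z G \cdot \alpha$ and $H_3(\wt X)=0$, the map $g \vee \alpha : X \vee S^2 \to Y$ induces isomorphisms on $\pi_1$ and on the homology of the universal covers. It is therefore a homotopy equivalence. It restricts to the identity on $K$, and so it is a homotopy equivalence rel $K$. \qed

\subsection{Group actions and handle decompositions} \label{ss:corollaries}

Let $(X,K)$ be the pair just constructed.

\begin{proof}[Proof of Corollary~\ref{cor:equivariant}]
Obtain $\overline{X}$ from $\wt X$ by collapsing each component of $\wh K$ to a point. This is a finite simply connected $G$-CW-complex. Its singular set, that is, the set of points with non-trivial stabiliser, is a single orbit $G/H$ of $p$ vertices. In positive degrees its chain complex is $C_*(\wt X,\wh K)$. Hence $\partial_3$ is split injective and $\chi(\overline{X})=p$.

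Suppose that $\overline{X}$ is $G$-homotopy equivalent to a finite $2$-dimensional $G$-CW-complex $Z$. Equivariant maps and homotopies preserve singular sets. The singular set of $Z$ therefore consists of $p$ contractible components, which $G$ permutes as $G/H$. After collapsing each of them to a point, we may assume that it is $G/H$. Let $k_i$ be the number of free orbits of $i$-cells in $Z$. Since $\chi(Z)=p$, we have $k_0-k_1+k_2=0$.

The quotient graph of groups for the action on the $1$-skeleton $Z^{(1)}$ has $k_0+1$ vertices and $k_1$ edges. One vertex group is $H$, and all other vertex and edge groups are trivial. By \cite{Se80}, there is an exact sequence
\[ 1 \to \pi_1(Z^{(1)}) \to H * F_{k_1-k_0} \to G \to 1 \]
in which the map to $G$ extends the inclusion of $H$. Since $Z$ is simply connected, the kernel is normally generated by one attaching map from each of the $k_2$ orbits of $2$-cells. This is a balanced presentation of $G$ relative to $H$, contrary to Theorem~\ref{thmx:gap}.
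\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:handles}]
Replace $(X,K)$ by a homotopy equivalent pair of finite simplicial complexes of the same dimensions, and embed it in $\R^m$. Choose smooth regular neighbourhoods $N_K \subset \operatorname{int} N_X$ of $K$ and $X$, and put
\[ W = N_X \setminus \operatorname{int} N_K, \qquad M = \partial N_K, \qquad M' = \partial N_X. \]
Since $K$ has codimension at least $3$, general position identifies $\pi_1(M) \to \pi_1(W)$ with $H \to G$. By excision, $(W,M)$ and $(X,K)$ have the same cohomology with all local coefficients. In particular, this vanishes in degrees $i \ge 3$, and $\chi(W)=\chi(M)$. These properties are shared by every cobordism homotopy equivalent to $W$ rel $M$. A handle decomposition with all indices at most $2$ would now give a CW-pair contradicting Lemma~\ref{lemma:euler}.
\end{proof}

\end{document}
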